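# Poincaré and logarithmic Sobolev constants for metastable Markov chains via step functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Schlichting and Slowik that expresses the Poincaré and logarithmic Sobolev constants of a metastable reversible Markov chain in terms of capacities. Every test function is close in $\ell^2$ to a function that is constant on each valley, and the square roots of the variance and of the entropy are both Lipschitz continuous. For two valleys, this one approximation gives the upper and the lower bound for both constants. The errors are explicit, and no logarithmic Sobolev inequality inside the metastable sets is needed. The bounds for an arbitrary number of valleys are recovered as well.

## 1. Introduction

A metastable Markov chain equilibrates quickly inside each of a few valleys and passes between them rarely. Its relaxation should therefore be determined by the masses of the valleys and the capacities between them. For the small eigenvalues of chains whose valleys are represented by single points, this was proved by Bovier, Eckhoff, Gayrard and Klein [BEGK]; see also [BdH]. For diffusions at low temperature, Menz and Schlichting [MS] treated the logarithmic Sobolev constant as well.

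Schlichting and Slowik [SS] introduced a notion of metastability in which the points are replaced by sets, and obtained sharp asymptotics for both constants. Their proof splits the variance and the entropy twice, first along the metastable sets and then along the valleys. The local terms are controlled by a capacitary inequality, its consequences in Orlicz spaces, and a renewal estimate. The lower bound on the logarithmic Sobolev constant requires a further construction, based on level sets of equilibrium potentials. The purpose of this note is to give a simpler proof of their theorem.

**Starting ideas.** We split neither the variance nor the entropy. We replace a test function $f$ by the step function $\bar f$ whose value on each valley is the mean of $f$ over the metastable set in that valley. Metastability makes $f-\bar f$ small in $\ell^2$. Since $\operatorname{Var}[f]^{1/2}$ is a seminorm, the replacement hardly changes the variance. The key observation is that $\operatorname{Ent}[f^2]^{1/2}$ is Lipschitz continuous too, for a logarithmically weighted $\ell^2$-norm (Lemma 2.2). A Lipschitz bound is two-sided, so for two valleys all four estimates reduce at once to the two-point space.

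The rest of this section fixes the setting and states the result. Section 2 contains the inequalities that do not involve metastability, and Section 3 applies them. The appendix proves a known entropy inequality on finite sets.

### 1.1. Setting

Let $X$ be an irreducible, positive recurrent Markov chain in discrete time on a countable set $\mathcal S$. Its transition probabilities $p(x,y)$ are reversible with respect to a probability measure $\mu$. We write $\|\cdot\|$ for the norm of $\ell^2(\mu)$, put $Lf(x)=\sum_y p(x,y)(f(y)-f(x))$, and set
$$
\mathcal E(f,g)=\langle f,-Lg\rangle_\mu=\frac12\sum_{x,y}\mu(x)p(x,y)\,(f(x)-f(y))(g(x)-g(y)).
$$
Then $\mathcal E(f):=\mathcal E(f,f)\le 2\|f\|^2$. Further, $\mu_A=\mu[\,\cdot\,|A]$ and $\tau_A=\inf\{t>0:X(t)\in A\}$.

For disjoint non-empty $A,B\subset\mathcal S$, the equilibrium potential $h_{A,B}$ equals $1$ on $A$, $0$ on $B$, and $\mathbb P_x[\tau_A<\tau_B]$ elsewhere. For $x\in A$ let
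$$
e_{A,B}(x)=\mathbb P_x[\tau_B<\tau_A],\qquad
\operatorname{cap}(A,B)=\sum_{y\in A}\mu(y)e_{A,B}(y),\qquad
\nu_{A,B}(x)=\frac{\mu(x)e_{A,B}(x)}{\operatorname{cap}(A,B)} .
$$
The capacity is positive, non-decreasing in $B$, and at most $\mu[A]$. By the Markov property, $-Lh_{A,B}$ equals $e_{A,B}$ on $A$, equals $-e_{B,A}$ on $B$, and vanishes elsewhere. This gives *Green's formula*
$$
\mathcal E(f,h_{A,B})=\sum_{x\in A}\mu(x)e_{A,B}(x)f(x)-\sum_{x\in B}\mu(x)e_{B,A}(x)f(x),\qquad f\in\ell^2(\mu). \tag{1.1}
$$
In particular, $\operatorname{cap}(A,B)=\operatorname{cap}(B,A)=\mathcal E(h_{A,B})$. By Cauchy–Schwarz, (1.1) also gives the *Dirichlet principle*: $\operatorname{cap}(A,B)\le\mathcal E(f)$ whenever $f=1$ on $A$ and $f=0$ on $B$.

Fix disjoint non-empty sets $M_1,\dots,M_K$, where $K\ge2$, and put
$$
M=\bigcup_i M_i,\qquad h_i=h_{M_i,\,M\setminus M_i},\qquad
\gamma=\max_i\frac{\operatorname{cap}(M_i,M\setminus M_i)}{\mu[M_i]} .
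$$
The following definitions and assumptions are those of [SS], written in terms of capacities.

**Definition 1.1 (Metastable sets).** The chain is *$\varrho$-metastable* with respect to $\mathcal M=\{M_1,\dots,M_K\}$ if
$$
K\gamma\,\mu[A]\le\varrho\,\operatorname{cap}(A,M)\qquad\text{for all non-empty }A\subset\mathcal S\setminus M. \tag{1.2}
$$
This implies $K\gamma\le\varrho$. In the degenerate case $M=\mathcal S$, the latter inequality is taken as the definition.

**Definition 1.2 (Metastable partition).** A partition $\mathcal S_1,\dots,\mathcal S_K$ of $\mathcal S$ is *metastable* if, for each $i$, $M_i\subset\mathcal S_i$ and $h_i=\max_j h_j$ on $\mathcal S_i$.

We fix such a partition, call its elements valleys, and abbreviate
$$
w_i=\mu[\mathcal S_i],\qquad \mu_i=\mu_{\mathcal S_i},\qquad c_{ij}=\operatorname{cap}(M_i,M_j).
$$

### 1.2. Main result

With $\operatorname{Ent}_\nu[u]=\mathrm E_\nu[u\ln u]-\mathrm E_\nu[u]\ln\mathrm E_\nu[u]$, the Poincaré and logarithmic Sobolev constants are
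$$
C_{\rm PI}=\sup_{\mathcal E(f)=1}\operatorname{Var}_\mu[f],\qquad
C_{\rm LSI}=\sup_{\mathcal E(f)=1}\operatorname{Ent}_\mu[f^2].
$$
Here and below, $f$ ranges over $\ell^2(\mu)$.

**Assumption 1.3 (Mixing inside the metastable sets).** The constants $C_{{\rm PI},i}=\sup_{\mathcal E(f)=1}\operatorname{Var}_{\mu_{M_i}}[f]$ are finite. We put
$$
C_{\mathcal M}=\max\Big\{1,\sum_i\mu[M_i]\,C_{{\rm PI},i}\Big\}.
$$

**Assumption 1.4 (Regularity).** There is $\eta\in[0,1)$ such that
$$
\operatorname{Var}_{\mu_{M_i}}\Big[\frac{\nu_{M_i,M_j}}{\mu_{M_i}}\Big]\le\frac{\eta\,\mu[M_i]}{c_{ij}}\qquad\text{for all } i\ne j .
$$

As in [SS], all statements about $C_{\rm LSI}$ are made under the condition
$$
C_{\rm mass}:=\max_i\sup_{x\in\mathcal S_i}\ln\big(1+e^2/\mu_i(x)\big)<\infty, \tag{1.3}
$$
which forces $\mathcal S$ to be finite. Note that $C_{\rm mass}\ge1$. Let $\Lambda(\alpha,\beta)=(\alpha-\beta)/\ln(\alpha/\beta)$ be the logarithmic mean, with $\Lambda(\alpha,\alpha)=\alpha$. The leading terms and the errors are
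$$
\Sigma_{\rm PI}=\sum_{i<j}\frac{w_iw_j}{c_{ij}},\qquad
\Sigma_{\rm LSI}=\sum_{i<j}\frac{w_iw_j}{\Lambda(w_i,w_j)\,c_{ij}},
$$
$$
\delta_{\rm PI}=20\sqrt{C_{\mathcal M}\varrho},\qquad
\delta_{\rm LSI}=20\sqrt{C_{\rm mass}C_{\mathcal M}\varrho}.
$$

**Theorem 1.5.** *Let the chain be $\varrho$-metastable with $K=2$, and let Assumptions 1.3 and 1.4 hold. Then, for $*={\rm PI}$, and under (1.3) also for $*={\rm LSI}$,*
$$
1-\delta_*\;\le\;\sqrt{C_*/\Sigma_*}\;\le\;1+2\sqrt{C_{\mathcal M}\eta}+\delta_* . \tag{1.4}
$$
*In particular, whenever the respective error term is small,*
$$
C_{\rm PI}=\frac{\mu[\mathcal S_1]\,\mu[\mathcal S_2]}{\operatorname{cap}(M_1,M_2)}\Big(1+O\big(\sqrt{C_{\mathcal M}(\varrho+\eta)}\big)\Big),
$$
$$
C_{\rm LSI}=\frac{1}{\Lambda(\mu[\mathcal S_1],\mu[\mathcal S_2])}\,\frac{\mu[\mathcal S_1]\,\mu[\mathcal S_2]}{\operatorname{cap}(M_1,M_2)}\Big(1+O\big(\sqrt{C_{\mathcal M}(C_{\rm mass}\,\varrho+\eta)}\big)\Big),
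$$
*with universal implied constants.*

The case of general $K$ is Theorem 3.4.

**Remark 1.6.** Theorem 1.5 contains [SS, Theorem 1.14]. There $C_{\mathcal M}$ is called $C_{{\rm PI},\mathcal M}$, and the error for $C_{\rm LSI}$ is $O\big(\sqrt{C_{\rm mass}C_{{\rm LSI},\mathcal M}(\varrho+\eta)}\big)$. The constant $C_{{\rm LSI},\mathcal M}$ is defined like $C_{\mathcal M}$, with $\operatorname{Ent}_{\mu_{M_i}}[f^2]$ in place of the variance. On a finite set, Taylor expansion gives
$$
\lim_{b\to\infty}\operatorname{Ent}_\nu[(b+f)^2]=2\operatorname{Var}_\nu[f]. \tag{1.5}
$$
Hence $C_{\mathcal M}\le C_{{\rm LSI},\mathcal M}$, and our error is at most theirs, up to a universal factor.

We close the introduction by placing the argument in the literature. Splitting the variance and the entropy along a partition is the method of [JSTV, CM, MS, SS]. A related formula for the spectral gap, in terms of soft capacities, is due to Bianchi and Gaudillière [BG].

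Two ingredients of [SS] are kept, and both are proved below. The first is a Hardy inequality in each valley [SS, Lemmas 3.1 and 3.3], which we obtain from Green's formula and a truncation. The second is the way Assumption 1.4 controls differences of means [SS, Lemma 3.8]. What is new is the reduction to step functions through Lemma 2.2. It replaces the Orlicz-space estimates, both splittings, the local logarithmic Sobolev inequalities and the level-set construction. We do not revisit the results of [SS] on mean hitting times, or their verification of the assumptions for the random field Curie–Weiss model.

## 2. Functional inequalities

### 2.1. Hardy inequality

The first lemma is Maz'ya's criterion [Ma], with the classical proof by dyadic truncation (cf. [BCLS]).

**Lemma 2.1.** *Let $B\ne\emptyset$ and $D$ be subsets of $\mathcal S$, and let $T>0$. Suppose that $\mu[A]\le T\operatorname{cap}(A,B)$ for all non-empty $A\subset D\setminus B$. Then $\|g\mathbf 1_D\|^2\le16\,T\,\mathcal E(g)$ for every $g\in\ell^2(\mu)$ that vanishes on $B$.*

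*Proof.* For $k\in\mathbb Z$ let
$$
g_k=\min\{(|g|-2^k)_+,\,2^k\},\qquad A_k=\{x\in D:2^{k+1}\le|g(x)|<2^{k+2}\}.
$$
The $g_k$ are non-decreasing functions of $|g|$ and sum to $|g|$. Hence $\sum_k|g_k(x)-g_k(y)|\le|g(x)-g(y)|$, and so $\sum_k\mathcal E(g_k)\le\mathcal E(g)$. Since $g_k=2^k$ on $A_k$ and $g_k=0$ on $B$, the hypothesis and the Dirichlet principle give $4^k\mu[A_k]\le T\mathcal E(g_k)$. Therefore
$$
\|g\mathbf 1_D\|^2\le\sum_k16\cdot4^k\mu[A_k]\le16\,T\,\mathcal E(g).\qquad\square
$$

### 2.2. Lipschitz continuity of the entropy

**Lemma 2.2.** *Let $\nu$ be a probability measure with full support on a finite set, and let $\omega(x)=2+\ln(1/\nu(x))$. For all real functions $f,g$,*
$$
\Big|\operatorname{Ent}_\nu[f^2]^{1/2}-\operatorname{Ent}_\nu[g^2]^{1/2}\Big|\le\mathrm E_\nu\big[\omega\,(f-g)^2\big]^{1/2}.
$$

*Proof.* Let $\ell\ge0$ and $0<u\le e^\ell$. For $r\in[0,1]$ we have $u^{-r}\ge e^{-r\ell}\ge(1-r)^\ell$. Taylor's formula in the variable $\ln u$ thus gives
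$$
u\ln u-u+1=u(\ln u)^2\int_0^1(1-r)\,u^{-r}\,dr\;\ge\;\frac{u(\ln u)^2}{2+\ell}. \tag{2.1}
$$
The inequality extends to $u=0$ by continuity.

Put $v=f-g$, $f_t=g+tv$ and $F(t)=\operatorname{Ent}_\nu[f_t^2]$. Where $F(t)>0$, let $u=f_t^2/\mathrm E_\nu[f_t^2]$. Then $F'(t)=2\,\mathrm E_\nu[vf_t\ln u]$, with the convention $0\ln0=0$. Since $u(x)\le1/\nu(x)$, Cauchy–Schwarz and (2.1) yield
$$
F'(t)^2\le4\,\mathrm E_\nu[\omega v^2]\;\mathrm E_\nu[f_t^2]\;\mathrm E_\nu\Big[\frac{u(\ln u)^2}{\omega}\Big]\le4\,\mathrm E_\nu[\omega v^2]\,F(t).
$$
So $\sqrt F$ is continuous, and wherever it is positive its derivative is at most $\mathrm E_\nu[\omega v^2]^{1/2}$ in absolute value. The claim follows. $\square$

**Remark 2.3.** For constant $g$, the lemma gives the bound $\operatorname{Ent}_\nu[f^2]\le(2+\ln(1/\min\nu))\operatorname{Var}_\nu[f]$. This is classical: it follows from Rothaus' lemma [Ro], and the sharp constant is in [DSC]. Estimates similar to (2.1) are familiar in statistics [GV, Appendix B]. We know of no reference for the Lipschitz bound itself.

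### 2.3. Entropy of step functions

Write $\theta(\alpha,\beta)=\alpha\beta/\Lambda(\alpha,\beta)$. This function is symmetric and homogeneous of degree one, and
$$
\theta(\alpha,\beta)=\int_0^1\frac{\alpha\beta\,ds}{(1-s)\alpha+s\beta}\;\ge\;\max\Big\{\frac{2\alpha\beta}{\alpha+\beta},\ \alpha\ln\Big(1+\frac\beta\alpha\Big)\Big\}. \tag{2.2}
$$
The first bound is Jensen's inequality. The second follows by enlarging the denominator to $\alpha+s\beta$.

Part (i) of the next lemma is due to Higuchi and Yoshida [HY] and to Diaconis and Saloff-Coste [DSC, Theorem A.2]. Part (ii) is [MS, Lemma 2.6] and is needed only for $K>2$. Both are also used in [SS]. Proofs are given in the appendix.

**Lemma 2.4.** *Let $\pi$ be a probability measure with full support on $\{1,\dots,K\}$.*

*(i) If $K=2$, then*
$$
\sup_{b\in\mathbb R}\operatorname{Ent}_\pi\big[(b+\mathbf 1_{\{1\}})^2\big]=\theta(\pi_1,\pi_2).
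$$

*(ii) For every $K\geq 2$ and $a\in\mathbb R^K$,*
$$
\operatorname{Ent}_\pi[a^2]\le\sum_{i<j}\theta(\pi_i,\pi_j)(a_i-a_j)^2 .
$$

## 3. Application to metastable Markov chains

In this section $K\ge2$ is arbitrary, the chain is $\varrho$-metastable, and Assumptions 1.3 and 1.4 hold. Put $T=\varrho/\gamma$, so that $T\ge K$. Since $c_{ij}\le\operatorname{cap}(M_i,M\setminus M_i)\le\gamma w_i$ and $c_{ij}=c_{ji}$, we have
$$
T\,c_{ij}\le\varrho\min\{w_i,w_j\}. \tag{3.1}
$$

### 3.1. A priori estimates

**Lemma 3.1 (Hardy inequality in a valley).** *If $g\in\ell^2(\mu)$ vanishes on $M_i$, then $\|g\mathbf 1_{\mathcal S_i}\|^2\le16\,T\,\mathcal E(g)$.*

*Proof.* Let $A\subset\mathcal S_i\setminus M_i$ be non-empty, so that $A\cap M=\emptyset$. By recurrence $\sum_jh_j=1$, hence $h_i\ge1/K$ on $A$. Since $h_{A,M}$ vanishes on $M$ and $Lh_i$ vanishes off $M$, we have $\mathcal E(h_i,h_{A,M})=0$. Green's formula (1.1) for the pair $(A,M)$ therefore gives
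$$
\frac{\operatorname{cap}(A,M)}K\le\sum_{x\in A}\mu(x)e_{A,M}(x)h_i(x)=\sum_{x\in M_i}\mu(x)\,\mathbb P_x[\tau_A<\tau_M]\le\operatorname{cap}(M_i,A).
$$
Together with (1.2), this shows that $\mu[A]\le T\operatorname{cap}(A,M_i)$. Now apply Lemma 2.1. $\square$

To $f\in\ell^2(\mu)$ we associate the step function
$$
\bar f=\sum_ia_i\mathbf 1_{\mathcal S_i},\qquad a_i=\mathrm E_{\mu_{M_i}}[f].
$$

**Lemma 3.2 (Approximation by step functions).** *If $\mathcal E(f)=1$, then for all $i\ne j$,*
$$
\|(f-\bar f)\mathbf 1_{\mathcal S_i}\|^2\le100\,C_{\mathcal M}T, \tag{3.2}
$$
$$
|a_i-a_j|\le\frac{1+2\sqrt{C_{\mathcal M}\eta}}{\sqrt{c_{ij}}}. \tag{3.3}
$$

*Proof.* Let $r=(f-a_i)\mathbf 1_{M_i}$. Then $\|r\|^2=\mu[M_i]\operatorname{Var}_{\mu_{M_i}}[f]\le C_{\mathcal M}$. The function $g=f-a_i-r$ vanishes on $M_i$, and $\mathcal E(g)\le2\mathcal E(f)+4\|r\|^2\le6C_{\mathcal M}$. By Lemma 3.1,
$$
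\|(f-a_i)\mathbf 1_{\mathcal S_i}\|^2=\|r\|^2+\|g\mathbf 1_{\mathcal S_i}\|^2\le C_{\mathcal M}+96\,C_{\mathcal M}T,
$$
which gives (3.2).

Write $\nu_{ij}=\nu_{M_i,M_j}$. By (1.1) and Cauchy–Schwarz,
$$
\big|\mathrm E_{\nu_{ij}}[f]-\mathrm E_{\nu_{ji}}[f]\big|=\frac{|\mathcal E(f,h_{M_i,M_j})|}{c_{ij}}\le\frac1{\sqrt{c_{ij}}}.
$$
The difference $\mathrm E_{\nu_{ij}}[f]-a_i$ is the covariance of $\nu_{ij}/\mu_{M_i}$ and $f$ under $\mu_{M_i}$. By Assumption 1.4, its square is at most $\eta\|r\|^2/c_{ij}\le C_{\mathcal M}\eta/c_{ij}$. The same holds with $i$ and $j$ exchanged, and (3.3) follows. $\square$

### 3.2. Poincaré and logarithmic Sobolev inequality

Set $\Phi_{\rm PI}(f)=\operatorname{Var}_\mu[f]^{1/2}$ and $\Phi_{\rm LSI}(f)=\operatorname{Ent}_\mu[f^2]^{1/2}$. As before, $*$ stands for either index, and (1.3) is assumed when $*={\rm LSI}$.

**Proposition 3.3.** *If $\mathcal E(f)=1$, then $|\Phi_*(f)-\Phi_*(\bar f)|\le\delta_*\sqrt{\Sigma_*}$.*

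*Proof.* By (3.1),
$$
2\varrho\,\Sigma_{\rm PI}\ge T\sum_i\sum_{j\ne i}w_j=T(K-1),\qquad\text{so}\qquad KT\le4\varrho\,\Sigma_{\rm PI}.
$$
Summing (3.2) over $i$ gives $\|f-\bar f\|\le\delta_{\rm PI}\sqrt{\Sigma_{\rm PI}}$. This settles the case of the variance.

For the entropy, the first bound in (2.2) gives $\Sigma_{\rm LSI}\ge2\Sigma_{\rm PI}$, hence $KT\le2\varrho\,\Sigma_{\rm LSI}$. The second bound, (3.1), and the inequality $\prod_j(1+x_j)\ge1+\sum_jx_j$ for $x_j\ge0$ give
$$
2\varrho\,\Sigma_{\rm LSI}\ge T\sum_i\sum_{j\ne i}\ln\Big(1+\frac{w_j}{w_i}\Big)\ge T\sum_i\ln\frac1{w_i}.
$$
On $\mathcal S_i$, the weight $\omega=2+\ln(1/\mu)$ is at most $C_{\rm mass}+\ln(1/w_i)$. So by Lemma 2.2 and (3.2),
$$
|\Phi_{\rm LSI}(f)-\Phi_{\rm LSI}(\bar f)|^2\le100\,C_{\mathcal M}T\sum_i\Big(C_{\rm mass}+\ln\frac1{w_i}\Big)\le200\,C_{\mathcal M}\varrho\,(C_{\rm mass}+1)\,\Sigma_{\rm LSI}.
$$
Since $C_{\rm mass}\ge1$, this is at most $\delta_{\rm LSI}^2\Sigma_{\rm LSI}$. $\square$

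*Proof of Theorem 1.5.* Let $\mathcal E(f)=1$. We have
$$
\operatorname{Var}_\mu[\bar f]=\sum_{i<j}w_iw_j(a_i-a_j)^2,\qquad
\operatorname{Ent}_\mu[\bar f^2]\le\sum_{i<j}\theta(w_i,w_j)(a_i-a_j)^2,
$$
the latter by Lemma 2.4. So (3.3) gives $\Phi_*(\bar f)\le(1+2\sqrt{C_{\mathcal M}\eta})\sqrt{\Sigma_*}$. Proposition 3.3 now yields the upper bound in (1.4), in fact for every $K$.

For the lower bound, let $K=2$ and take $f=(b+h_{M_1,M_2})/\sqrt{c_{12}}$ with $b\in\mathbb R$. Then $\mathcal E(f)=1$ and $\bar f=(b+\mathbf 1_{\mathcal S_1})/\sqrt{c_{12}}$. Hence $\sup_b\Phi_*(\bar f)=\sqrt{\Sigma_*}$: this is immediate for the variance, and it is Lemma 2.4(i) for the entropy. By Proposition 3.3, $\sqrt{C_*}\ge(1-\delta_*)\sqrt{\Sigma_*}$. $\square$

### 3.3. More than two metastable sets

For general $K$, the lower bound is the largest term of the sum $\Sigma_*$. Its error depends on $\varrho$ alone.

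**Theorem 3.4.** *For every $K\ge2$,*
$$
(1-8\sqrt\varrho)\max_{i<j}\sqrt{\frac{w_iw_j}{c_{ij}}}\;\le\;\sqrt{C_{\rm PI}}\;\le\;\big(1+2\sqrt{C_{\mathcal M}\eta}+\delta_{\rm PI}\big)\sqrt{\Sigma_{\rm PI}},
$$
*and, under (1.3),*
$$
(1-10\sqrt\varrho)\max_{i<j}\sqrt{\frac{w_iw_j}{\Lambda(w_i,w_j)\,c_{ij}}}\;\le\;\sqrt{C_{\rm LSI}}\;\le\;\big(1+2\sqrt{C_{\mathcal M}\eta}+\delta_{\rm LSI}\big)\sqrt{\Sigma_{\rm LSI}}.
$$

After squaring, and in the regime of small errors, this gives [SS, Theorems 3.5 and 3.9] with constants independent of $K$.

*Proof.* The upper bounds were proved in Section 3.2. Fix $i\ne j$, and let $h=h_{M_i,M_j}$ and $w=\min\{w_i,w_j\}$. By Lemma 3.1 and (3.1),
$$
w_i\,\mathrm E_{\mu_i}[(1-h)^2]\le16\varrho w,\qquad w_j\,\mathrm E_{\mu_j}[h^2]\le16\varrho w. \tag{3.4}
$$
In particular, $\mathrm E_{\mu_i}[h]-\mathrm E_{\mu_j}[h]\ge1-8\sqrt\varrho$. Conditioning on the partition gives $\operatorname{Var}_\mu[h]\ge w_iw_j(\mathrm E_{\mu_i}[h]-\mathrm E_{\mu_j}[h])^2$. Since $\mathcal E(h)=c_{ij}$, the lower bound on $C_{\rm PI}$ follows.

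For the entropy we use the formula
$$
\operatorname{Ent}_\nu[u]=\inf_{z>0}\mathrm E_\nu[\phi(u,z)],\qquad\phi(u,z)=u\ln(u/z)-u+z. \tag{3.5}
$$
Here $\phi$ is non-negative and convex in each variable, and the infimum is attained at $z=\mathrm E_\nu[u]$ if this is positive.

Let $m=w_i+w_j$, and let $\pi=(w_i/m,w_j/m)$ on $\{i,j\}$. For $f=b+h$ put $g_k=\mathrm E_{\mu_k}[f^2]^{1/2}$, $k\in\{i,j\}$. Discarding the other valleys in (3.5) and applying Jensen's inequality, we get
$$
C_{\rm LSI}\,c_{ij}\ge\operatorname{Ent}_\mu[f^2]\ge m\operatorname{Ent}_\pi[g^2].
$$
Let $a=(|b+1|,|b|)$. By (3.4) and the triangle inequality in $\ell^2(\mu_k)$, we have $w_k(g_k-a_k)^2\le16\varrho w$ for $k\in\{i,j\}$. Lemma 2.2 for $\pi$, followed by (2.2), gives
$$
m\Big|\operatorname{Ent}_\pi[g^2]^{1/2}-\operatorname{Ent}_\pi[a^2]^{1/2}\Big|^2\le16\varrho\,w\Big(4+\ln\frac m{w_i}+\ln\frac m{w_j}\Big)\le96\varrho\,\theta(w_i,w_j).
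$$
Finally, $\sup_bm\operatorname{Ent}_\pi[a^2]=\theta(w_i,w_j)$ by Lemma 2.4(i). Hence
$$
\sqrt{C_{\rm LSI}\,c_{ij}}\ge(1-10\sqrt\varrho)\sqrt{\theta(w_i,w_j)}.\qquad\square
$$

## Appendix A. Entropy on a finite set

We prove Lemma 2.4 for completeness; see [CLS] for more on the two-point inequality. For the upper bounds we may assume that all $a_i$ are positive, by passing to $|a|$ and using continuity.

**Two points.** Let $\pi=(p,q)$. By homogeneity we may assume that $r=pa_1^2$ and $s=qa_2^2$ satisfy $r+s=1$. Then $\theta(p,q)(a_1-a_2)^2-\operatorname{Ent}_\pi[a^2]$ equals
$$
D(r)=\frac{qr+ps-2\sqrt{pqrs}}{\Lambda(p,q)}-r\ln\frac rp-s\ln\frac sq .
$$
Using $(q-p)/\Lambda(p,q)=\ln(q/p)$, we find
$$
D'(r)=\frac{s-r}{\sqrt{rs}}\big(G(r)-G(p)\big),\qquad G(r)=\frac{\sqrt{rs}}{\Lambda(r,s)}=\frac t{\sinh t},\quad t=\frac12\ln\frac sr .
$$
The function $G$ is symmetric about $1/2$ and increasing on $(0,1/2]$. Thus $D$ is symmetric about $1/2$, and on $(0,1/2]$ it is minimal at $\min\{p,q\}$. Hence $D\ge D(q)=D(p)=0$, which proves (ii) for $K=2$.

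If $p\ne q$, the choice $r=q$ gives equality with $a_1\ne a_2$, and rescaling to $a_1-a_2=1$ proves (i). If $p=q$, then (i) follows from (1.5).

**Several points.** Let $z_{ij}=(\pi_ia_i^2+\pi_ja_j^2)/(\pi_i+\pi_j)$. With $\phi$ as in (3.5), the two-point inequality reads
$$
\pi_i\,\phi(a_i^2,z_{ij})+\pi_j\,\phi(a_j^2,z_{ij})\le\theta(\pi_i,\pi_j)(a_i-a_j)^2 .
$$
The intervals $J_i=\operatorname{conv}\{z_{ij}:j\ne i\}$ intersect pairwise, because $z_{ij}\in J_i\cap J_j$. They therefore have a common point $z$. Since $\phi(a_i^2,\cdot)$ is convex and non-negative,
$$
\phi(a_i^2,z)\le\sum_{j\ne i}\phi(a_i^2,z_{ij}).
$$
Multiplying by $\pi_i$, summing over $i$ and using (3.5) proves (ii). $\square$
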